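\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\ca}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\bar\otimes}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bM}{\mathbb M}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{mcor}[main]{Corollary}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

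\begin{document}

\title{Cartan inclusions that do not embed into group inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countable non-amenable group $G$ has a free ergodic probability measure preserving action $G\ca X$ whose Cartan inclusion $L^\infty(X)\subset L^\infty(X)\rtimes G$ does not embed, even up to amplification and intertwining, into any inclusion $\cL(\Sigma)\subset\cL(\Gamma)$ with $\Gamma$ a countable group and $\Sigma$ an abelian subgroup. This answers negatively the Cartan preserving form of the question whether every separable II$_1$ factor embeds into a group factor. The unrestricted question remains open. We also characterize amenability through orbit embeddings into algebraic actions, and we obtain group measure space factors of free groups that are not bi-embeddable with any twisted group von Neumann algebra.
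\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Murray and von Neumann gave two basic constructions of II$_1$ factors: the algebra $\cL(\Gamma)$ of a countable group, and the crossed product $L^\infty(X)\rtimes G$ of a probability measure preserving (pmp) action. Connes showed that some separable II$_1$ factors do not arise from the first construction \cite{Co75}. Popa's deformation/rigidity theory later led to much stronger statements. Ioana found factors that are not twisted group algebras \cite{Io10}, and Boutonnet found crossed products of Gaussian actions that are not stably isomorphic to group algebras \cite{Bo12}. Donvil and Vaes constructed factors that are not virtually isomorphic to any twisted groupoid algebra \cite{DV24}, while Fern\'andez Quero, Ioana and Tan constructed factors with no non-trivial crossed product decomposition \cite{FIT26}.

Much less is known when isomorphisms are replaced by embeddings. Ozawa proved that no separable II$_1$ factor contains all the others \cite{Oz02}. On the other hand, Chifan, Drimbe and Ioana proved that every separable II$_1$ factor is contained in one with property (T). They recorded the following open question \cite[Remark 1.1]{CDI22}: \emph{does every separable II$_1$ factor embed into a group factor?} For embeddings of ultraproducts, which are not separable, see \cite{Ma26}. The difficulty is that nothing is assumed about the target group, so there is no deformation with which to begin.

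The two constructions meet in the \emph{algebraic actions}, that is, the actions $\Lambda\ca\widehat\Sigma$ by automorphisms of a compact metrizable abelian group. For these, the Fourier transform identifies $L^\infty(\widehat\Sigma)\subset L^\infty(\widehat\Sigma)\rtimes\Lambda$ with $\cL(\Sigma)\subset\cL(\Sigma\rtimes\Lambda)$. Hence $L^\infty(X)\rtimes G$ embeds into a group algebra as soon as some extension of $G\ca X$ has its orbits inside those of a free algebraic action of some group. This is a flexible requirement. It holds for Bernoulli actions, for the actions of free groups on $\mathbb T^2$, and, by the Ornstein--Weiss theorem \cite{OW80}, for all free ergodic actions of amenable groups. In this paper we ask whether it always holds and, more generally, whether $L^\infty(X)\rtimes G$ always has an embedding into a group algebra which places $L^\infty(X)$ in the algebra of an abelian subgroup.

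\subsection{Statements of the main results}

We show that both questions have a negative answer for every non-amenable group. Throughout, an \emph{embedding of $\cM$ into an amplification of $\cN$} is an injective normal $\ast$-homomorphism $\theta:\cM\to\bM_n\otimes\cN$, not necessarily unital. We write $\cM\hookrightarrow\cN$ if there is one. The symbol $\prec$ denotes Popa's intertwining relation, recalled in Section \ref{S:prelim}.

\smallskip
\noindent{\bf Class $\mathscr C$.} In Section \ref{S:class} we construct, using random codes, one particular ergodic pmp action $\bF\ca(Y,\nu)$ of a finitely generated free group. A free ergodic pmp action $G\ca(X,\mu)$ belongs to $\mathscr C$ if $\bF$ admits an action on $X$, by elements of the full group of $G\ca X$, which has $\bF\ca(Y,\nu)$ as a quotient.

\begin{main}\label{A}
Every countable non-amenable group has an action in $\mathscr C$. Let $G\ca X$ be any action in $\mathscr C$ and denote $\cA=L^\infty(X)$ and $\cM=\cA\rtimes G$. Let $\Gamma$ be an arbitrary countable group and let $\theta$ be an embedding of $\cM$ into an amplification of $\cL(\Gamma)$.

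Then $\theta(\cA)\nprec\cL(\Sigma)$ for every abelian subgroup $\Sigma<\Gamma$.
\end{main}

The subgroup $\Sigma$ need not be normal, and no condition is placed on the index of $\theta(\cM)$ or on the Fourier coefficients of its elements. Theorem \ref{A} does not settle the question from \cite{CDI22} in full. We do not know whether $\cM$ has an embedding into a group factor under which $\cA$ stays away from all abelian subgroups.

The corresponding statement in orbit equivalence theory holds for a wider class of targets. An action on a compact group $C$ is \emph{affine} if every group element acts by a map $x\mapsto t\alpha(x)$, with $t\in C$ and $\alpha$ a continuous automorphism. Algebraic actions and left translation actions on compact groups are both affine.

\begin{main}\label{B}
Let $G\ca X$ be an action in $\mathscr C$. Let $\Lambda\ca C$ be an affine action of an arbitrary countable group on a compact metrizable group, and let $U\subset C$ be a Borel set of positive Haar measure, endowed with the normalized Haar measure. Let $G\ca U$ be a pmp action whose orbits are contained in the $\Lambda$-orbits.

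Then $G\ca X$ is not a quotient of $G\ca U$.
\end{main}

Together with \cite{OW80}, this gives a characterization of amenability.

\begin{mcor}\label{C}
For a countably infinite group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item every free ergodic pmp action of $G$ is orbit equivalent to an algebraic action of some countable group;
\item every free ergodic pmp action of $G$ is a quotient of a pmp action of $G$ on a compact metrizable group, with its Haar measure, whose orbits are contained in those of an affine action of some countable group.
\end{enumerate}
\end{mcor}

When the position of $\cA$ can be controlled by the dichotomy of Popa and Vaes \cite{PV12}, we get results in which $\cA$ no longer appears. Recall that hyperbolic groups are weakly amenable and bi-exact.

\begin{main}\label{D}
Let $G\ca X$ be an action in $\mathscr C$ and denote $\cM=L^\infty(X)\rtimes G$. Let $\Lambda\ca\cB$ be a trace preserving action of a weakly amenable bi-exact group on an abelian von Neumann algebra.

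Then there is no twisted group von Neumann algebra $\cL_\omega(\Gamma)$ satisfying $\cM\hookrightarrow\cL_\omega(\Gamma)\hookrightarrow\cB\rtimes\Lambda$.
\end{main}

\begin{mcor}\label{E}
Let $G\ca X$ be an action in $\mathscr C$ and denote $\cM=L^\infty(X)\rtimes G$.
\begin{enumerate}
\item If a countable group $\Gamma$ has an abelian normal subgroup with weakly amenable bi-exact quotient, then $\cM$ does not embed into any amplification of $\cL(\Gamma)$.
\item If $G$ is weakly amenable and bi-exact, for instance a non-abelian free group, then no twisted group von Neumann algebra $\cN$ satisfies both $\cM\hookrightarrow\cN$ and $\cN\hookrightarrow\cM$. In particular, $\cM$ is not virtually isomorphic to any twisted group factor.
\end{enumerate}
\end{mcor}

The examples in \cite{Io10,Bo12,DV24} depend on rigidity properties of the acting group, which free groups do not have. Like those papers, we start from a comultiplication, a tool brought to this subject in \cite{PV09,IPV10}. What we use is that it presents $\cA$ as an algebra of functions of two independent variables, in such a way that $\cA$ is independent of each variable separately. We do not try to classify such presentations. Instead, we approximate finitely many generators, once and to a fixed accuracy, by finite sums of elementary tensors. This yields functions of low rank which predict, at every scale, the code built into $Y$. A counting argument shows that a random code admits no such prediction.

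\subsection{Organization of the paper}

Section \ref{S:prelim} contains preliminaries. In Section \ref{S:codes} we prove the counting result, and in Section \ref{S:class} we construct the actions in $\mathscr C$. Section \ref{S:tensor} contains the main technical result, Theorem \ref{T:tensor}, which concerns arbitrary tensor products. The results stated above are derived from it in Sections \ref{S:actions} and \ref{S:factors}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations and Terminology}

All tracial von Neumann algebras have separable predual, and their normalized traces are denoted by $\tau$. We write $E_\cQ$ for the trace preserving conditional expectation onto $\cQ$, and $\bM_n$ for the algebra of $n\times n$ matrices. All measure spaces are standard.

The algebraic tensor product of $\cN_1$ and $\cN_2$ is denoted by $\cN_1\odot\cN_2$. The \emph{rank} of $x\in\cN_1\odot\cN_2$ is the least number of elementary tensors with sum $x$. Rank is submultiplicative and is preserved by taking adjoints. It is not increased by $E_{\cB_1}\otimes E_{\cB_2}$, for any subalgebras $\cB_i\subset\cN_i$. A function on a product space $\Omega_1\times\Omega_2$ is a \emph{step function} if it is constant on the rectangles determined by finite Borel partitions of $\Omega_1$ and $\Omega_2$. Step functions have finite rank, and every element of $L^\infty(\Omega_1)\odot L^\infty(\Omega_2)$ is a uniform limit of step functions.

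\subsection{Popa's Intertwining Techniques}

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{T:popa}
Let $\cP\subset p\cN p$ and $\cQ\subset\cN$ be von Neumann subalgebras of a tracial von Neumann algebra. The following are equivalent:
\begin{enumerate}
\item There are projections $p_0\in\cP$, $q_0\in\cQ$, a normal $\ast$-homomorphism $\psi:p_0\cP p_0\to q_0\cQ q_0$ and a non-zero partial isometry $v\in p_0\cN q_0$ with $xv=v\psi(x)$ for all $x\in p_0\cP p_0$.
\item No sequence of unitaries $u_n\in\cP$ satisfies $\|E_\cQ(xu_ny)\|_2\to0$ for all $x,y\in\cN$.
\end{enumerate}
\end{theorem}

In this case one writes $\cP\prec\cQ$. Condition (2) shows that the relation passes to unital subalgebras of $\cP$. It also shows that, inside $\bM_n\otimes\cN$, the relations $\cP\prec\bM_n\otimes\cQ$ and $\cP\prec1\otimes\cQ$ are equivalent; we write both as $\cP\prec\cQ$. We will use the following standard consequence.

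\begin{lemma}\label{L:intertwiner}
Let $\cP\subset p\cN p$ be abelian and let $\cQ\subset\cN$. There is a projection $z\leq p$, commuting with every unitary of $p\cN p$ that normalizes $\cP$, with the following properties.
\begin{enumerate}
\item If $p'\in\cP'\cap p\cN p$ is a projection with $\cP p'\prec\cQ$, then $zp'\neq0$.
\item For every $\varepsilon>0$ there are $d\geq1$, a normal $\ast$-homomorphism $\psi$ from $\cP$ to the diagonal $d\times d$ matrices over $\cQ$, and a partial isometry $v\in\bM_{1,d}(\cN)$, such that $vv^*\leq z$, $\tau(z-vv^*)<\varepsilon$ and $xv=v\psi(x)$ for all $x\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathscr V$ be the set of $v\in p\cN$ for which there is a normal, possibly non-unital, $\ast$-homomorphism $\psi:\cP\to\cQ$ with $xv=v\psi(x)$ for all $x\in\cP$. Let $z$ be the join of the left supports of the elements of $\mathscr V$. Since $\mathscr V$ is invariant under left multiplication by normalizing unitaries, $z$ commutes with them.

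Suppose $\cP p'\prec\cQ$, and take $p_0\in\cP p'$, $\psi$ and $v$ as in Theorem \ref{T:popa}. The homomorphism $x\mapsto\psi(xp_0)$ shows that $v\in\mathscr V$. This gives (1).

For (2), choose $v_1,\dots,v_d\in\mathscr V$ so that the join of their left supports has trace larger than $\tau(z)-\varepsilon$. Let $\psi$ be the direct sum of the corresponding homomorphisms, and let $v$ be the partial isometry in the polar decomposition of the row $(v_1,\dots,v_d)$.
\end{proof}

\subsection{Relative amenability}

Following \cite{OP07}, a subalgebra $\cP\subset p\cN p$ is \emph{amenable relative to} $\cQ\subset\cN$ if $p\langle\cN,e_\cQ\rangle p$ has a $\cP$-central positive functional extending $\tau|_{p\cN p}$. This relation is transitive \cite[Proposition 2.4]{OP07}. The next result is needed only for Theorem \ref{D}.

\begin{theorem}[{\cite[Theorem 1.4]{PV12}}]\label{T:PV}
Let $\Lambda\ca\cQ$ be a trace preserving action of a weakly amenable bi-exact group, and let $\cP\subset p(\cQ\rtimes\Lambda)p$ be amenable relative to $\cQ$. Then either $\cP\prec\cQ$, or the von Neumann algebra generated by the normalizer of $\cP$ is amenable relative to $\cQ$.
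\end{theorem}

\subsection{Measures on pairs}

Let $\cB=L^\infty(\Omega,\lambda)$ be an abelian subalgebra of a tracial von Neumann algebra $\cN$, with $\lambda$ given by the trace. Left and right multiplication by $\cB$ on $L^2(\cN)$ define commuting spectral measures on $\Omega$, and hence a spectral measure on $\Omega\times\Omega$. Thus every $x\in\cN$ determines a finite measure $m_x$ on $\Omega\times\Omega$ with
\[
m_x(E\times E')=\|1_{E'}\,x\,1_E\|_2^2 .
\]
Its first marginal has density $E_\cB(x^*x)$, and $m_{x^*}$ is the image of $m_x$ under the flip. Since these measures are vector states of one spectral measure, the total variation norm satisfies
\begin{equation}\label{E:TV}
\|m_x-m_y\|\leq2\|x-y\|_2\qquad\text{for all contractions }x,y\in\cN .
\end{equation}

We also need a measurable form of the familiar fact that a graph of large average degree has a subgraph of large minimal degree.

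\begin{lemma}\label{L:core}
Let $\eta$ be a measure on $\Omega$ of finite total mass $\alpha$, and let $t>0$. Let $n$ be a flip invariant measure on $\Omega\times\Omega$, with marginals at most $\eta$ and total mass at least $(1-t)\alpha$. Let $V\subset\Omega$ satisfy $\eta(\Omega\setminus V)\leq t\alpha$.

Then there is $W\subset V$ such that $\eta(\Omega\setminus W)\leq6t\alpha$ and $n(E\times W)\geq\eta(E)/4$ for every Borel set $E\subset W$.
\end{lemma}

\begin{proof}
Put $V_0=V$. Given $V_j$, let $d_j$ be the density of $E\mapsto n(E\times V_j)$ with respect to $\eta$, and put $V_{j+1}=V_j\cap\{d_j\geq1/4\}$. Let $W=\bigcap_jV_j$. For $E\subset W$ we have $n(E\times V_j)\geq\eta(E)/4$ for all $j$, hence $n(E\times W)\geq\eta(E)/4$. Moreover,
\[
n(V_j\times V_j)-n(V_{j+1}\times V_{j+1})\leq2n((V_j\setminus V_{j+1})\times V_j)\leq\tfrac12\eta(V_j\setminus V_{j+1}).
\]
Summing over $j$ and using $n(V\times V)\geq(1-3t)\alpha$, we get
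\[
\eta(W)\geq n(W\times W)\geq(1-3t)\alpha-\tfrac12(\alpha-\eta(W)).
\]
This is the same as $\eta(W)\geq(1-6t)\alpha$.
\end{proof}

\section{Random codes and functions of low rank}\label{S:codes}

We fix the following notation for the rest of the paper. Put $\kappa=2^{14}$ and $Z=\mathbb Z/\kappa\mathbb Z$. Let $F<{\rm SL}_2(\mathbb Z)$ be a free group of rank $\kappa/2$. Let $S$ consist of a free basis of $F$ and the inverses of its elements, so that $|S|=\kappa$. Denote word length by $|\cdot|$, and let $S_L$ be the set of elements of length $L$. Then
\[
2^{13L}\leq|S_L|\leq2^{14L}.
\]
Let $K$ be the closure of $F$ in ${\rm SL}_2$ of the $2$-adic integers. Let $H_L$ be the image of $K$ modulo $2^{L^2}$, and write $k\mapsto k_L$ for the quotient map.

Choose $\beta\geq1$ such that the elements of $S$ have operator norm at most $2^\beta$. The entries of two elements of length at most $\ell$ differ by at most $2^{\beta\ell+1}$. So the ball of radius $\ell$ injects into $H_L$ whenever $\beta\ell+1<L^2$. Consequently, for all large $L$, the set $S_L$ injects into $H_L$ and
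\begin{equation}\label{E:size}
2^{L^2/(2\beta)}\leq|H_L|\leq2^{4L^2}.
\end{equation}
Finally, put
\[
r_L=2^{\lceil L^{3/2}\rceil},\qquad\delta_L=2^{-12L}.
\]
Note that $r_L$ eventually exceeds any exponential function of $L$, while $|H_L|$ eventually exceeds any power of $r_L$.

\begin{definition}\label{D:predictor}
A \emph{predictor} for a map $c:H_L\to Z^L$ consists of a product probability space $(\Omega,\lambda)=(\Omega_1\times\Omega_2,\lambda_1\times\lambda_2)$, a Borel set $E\subset\Omega$, a Borel map $h:E\to H_L$, and functions $f_{g,b}\in L^\infty(\Omega_1)\odot L^\infty(\Omega_2)$ indexed by $g\in S_L$ and $b\in Z^L$, such that:
\begin{enumerate}
\item $\lambda(E)\geq1/r_L$;
\item every horizontal and every vertical section of every fiber of $h$ has measure at most $r_L^{-22}$;
\item each $f_{g,b}$ is non-negative and has rank at most $r_L$, and $\sum_bf_{g,b}\leq1$ for each $g$;
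\item for almost every $x\in E$,
\[
\frac1{|S_L|}\sum_{g\in S_L}f_{g,\,c(gh(x))}(x)\geq\delta_L .
\]
\end{enumerate}
\end{definition}

To exclude all predictors at once we pass to a small random grid and then take a union bound. The same device is used to show that random functions extract randomness from sumsets; see \cite{Mr16,AGMR24}. The comparison of random matrices with matrices of low rank by counting goes back at least to \cite{AFR85}.

\begin{proposition}\label{P:code}
For every sufficiently large $L$ there is a map $c_L:H_L\to Z^L$ that has no predictor.
\end{proposition}

\begin{proof}
Write $r=r_L$, $\delta=\delta_L$, $N=|S_L|$, $R=r^5$ and $T=r^8$. All estimates below are for large $L$.

Let $\mathscr F$ be the set of families $\Phi=(\Phi_{g,b})_{g\in S_L,\,b\in Z^L}$ of real $R\times R$ matrices of rank at most $r$, with non-negative entries, such that $\sum_b\Phi_{g,b}\leq1$ entrywise for each $g$. Let $\mathscr J$ be the set of pairs $(J,h)$, where $J\subset\{1,\dots,R\}^2$ has $T$ elements and $h:J\to H_L$ is such that the sets $S_Lh(u)$, $u\in J$, are pairwise disjoint. For $c:H_L\to Z^L$ put
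\[
\sigma_c(\Phi,J,h)=\sum_{u\in J}\sum_{g\in S_L}\Phi_{g,\,c(gh(u))}(u).
\]

\setcounter{claim}{0}
\begin{claim}
If $c$ has a predictor, then $\sigma_c(\Phi,J,h)\geq\delta NT$ for some $\Phi\in\mathscr F$ and $(J,h)\in\mathscr J$.
\end{claim}

\noindent{\it Proof of Claim 1.} Choose $x_1,\dots,x_R\in\Omega_1$ and $x'_1,\dots,x'_R\in\Omega_2$ independently at random. For $u=(i,j)$ write $x_u=(x_i,x'_j)$. Almost surely, the matrices $\Phi_{g,b}(u)=f_{g,b}(x_u)$ form an element of $\mathscr F$, and inequality (4) holds at every $x_u\in E$. By (1), the set $J_0=\{u:x_u\in E\}$ has expected size at least $r^9$.

Call a pair of distinct $u,u'\in J_0$ bad if $h(x_{u'})\in S_L^{-1}S_Lh(x_u)$. For fixed $u\neq u'$, one of the two coordinates of $x_{u'}$ is independent of the other coordinate and of $x_u$. By (2), the probability that $u,u'$ form a bad pair is therefore at most $N^2r^{-22}$. So the expected number of bad pairs is at most $R^4N^2r^{-22}\leq1$.

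Thus there is an outcome for which $|J_0|$ exceeds the number of bad pairs by at least $r^9-1\geq T$. Delete one element of each bad pair, let $J$ consist of $T$ of the remaining elements, and use the map $u\mapsto h(x_u)$. \hfill$\square$

\begin{claim}
There is $\mathscr F_0\subset\mathscr F$ with $|\mathscr F_0|\leq2^T$ such that every element of $\mathscr F$ is entrywise within $\delta/2$ of an element of $\mathscr F_0$.
\end{claim}

\noindent{\it Proof of Claim 2.} Consider a non-zero real matrix of rank $r'\leq r$ with entries in $[0,1]$. Choose an $r'\times r'$ minor of largest absolute value. By Cramer's rule, every row is a linear combination of the rows meeting this minor, with coefficients in $[-1,1]$. Hence each $\Phi_{g,b}$ is the product of an $R\times r$ matrix and an $r\times R$ matrix, both with entries in $[-1,1]$.

Fix such factorizations for every $\Phi\in\mathscr F$. They involve $2RrN\kappa^L\leq r^7$ real parameters. Divide $[-1,1]$ into $8r/\delta\leq r^2$ intervals of length $\delta/(4r)$. If the corresponding parameters of two families lie in the same intervals, then their entries differ by at most $\delta/2$. This divides $\mathscr F$ into at most $(r^2)^{r^7}\leq2^T$ classes, and we choose one element of each. \hfill$\square$

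\smallskip
Now let $c:H_L\to Z^L$ be uniformly random. Fix $\Phi\in\mathscr F_0$ and $(J,h)\in\mathscr J$. The $NT$ points $gh(u)$ are distinct, so the summands of $\sigma_c(\Phi,J,h)$ are independent. Each takes values in $[0,1]$ and has mean at most $\kappa^{-L}=2^{-14L}$. Using $e^s\leq1+2s$ on $[0,1]$ and Markov's inequality, we get
\begin{align*}
{\rm Prob}\big(\sigma_c(\Phi,J,h)\geq\delta NT/2\big)&\leq\exp\big(NT(2^{1-14L}-\delta/2)\big)\\
&\leq\exp(-\delta NT/4)\leq\exp(-2^{L-2}T).
\end{align*}
On the other hand, \eqref{E:size} gives $|\mathscr F_0|\,|\mathscr J|\leq(2R^2|H_L|)^T\leq2^{5L^2T}$. So for large $L$ some $c$ satisfies $\sigma_c<\delta NT/2$ on all of $\mathscr F_0\times\mathscr J$. By Claim 2, it satisfies $\sigma_c<\delta NT$ on $\mathscr F\times\mathscr J$. By Claim 1, it has no predictor.
\end{proof}

\section{A class of actions of non-amenable groups}\label{S:class}

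Let $\mathscr L$ be the set of powers of $2$ that are large enough for the conclusions of Section \ref{S:codes} to hold. For $L\in\mathscr L$ fix a map $c_L:H_L\to Z^L$ with no predictor. The intervals $(L,2L]$, $L\in\mathscr L$, are disjoint, so we can define a continuous map $c:K\to Z^F$ by
\[
c(k)(w)=\begin{cases}c_L(k_L)_{i}&\text{if }|w|=L+i\text{ with }L\in\mathscr L\text{ and }1\leq i\leq L,\\0&\text{otherwise.}\end{cases}
\]
Let $Y=Z^F\times K$, with the product $\nu$ of the Haar measures. The formulas
\[
\rho^1_g(y,k)=\big(y+c(gk)-c(k),\,gk\big),\qquad\rho^2_g(y,k)=\big(y(\,\cdot\,g),\,k\big)
\]
define two pmp actions of $F$ on $Y$. Together they give an action of $\bF=F\ast F$, and this is the action in the definition of $\mathscr C$. It is ergodic. Indeed, a $\rho^2$-invariant function depends only on $k$, and it is then constant if it is $\rho^1$-invariant, since $F$ is dense in $K$. We denote by $S^1,S^2\subset\bF$ the two copies of $S$.

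The code can be read along orbits through the single function $\zeta:Y\to Z$ given by $\zeta(y,k)=y(e)$. Let $L\in\mathscr L$ and $g\in S_L$. Let $w=t_{2L}\cdots t_1\in S_{2L}$ be written in reduced form, and put $w_j=t_j\cdots t_1$. Define $\sigma_{g,w}:Y\to Z^L$ by
\[
\sigma_{g,w}=\big(\zeta\circ\rho^2_{w_{L+i}}\circ\rho^1_g\big)_{i=1}^L .
\]
Since $|w_{L+i}|=L+i$, we have
\begin{equation}\label{E:read}
\sigma_{g,w}(y,k)=a_w(y,k)+c_L(gk_L),
\end{equation}
where $a_w(y,k)=(y(w_{L+i}))_{i=1}^L-c_L(k_L)$ does not depend on $g$.

We pass from $\bF$ to other groups using the theorem of Gaboriau and Lyons \cite{GL07} and Epstein's co-induction construction \cite{Ep07}.

\begin{proposition}\label{P:exist}
Every countable non-amenable group $G$ has an action in $\mathscr C$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1]{GL07}, there is a free pmp action of the free group of rank two on $X_0=[0,1]^G$ whose orbits are contained in those of the Bernoulli action of $G$. Restrict it to a copy of $\bF$. After removing an invariant null set, we may assume that both actions are free and that the orbits are nested everywhere.

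Let $X$ be the set of pairs $(x,\phi)$, where $x\in X_0$ and $\phi:Gx\to Y$ is $\bF$-equivariant. It is a Borel subset of $X_0\times Y^G$, once $Gx$ is identified with $G$. On the fiber over $x$, consider the measure $\nu_x$ for which the values of $\phi$ on a set of representatives of the $\bF$-orbits in $Gx$ are independent with law $\nu$. Since $\nu$ is $\bF$-invariant, $\nu_x$ does not depend on the representatives. In particular, it depends only on the orbit $Gx$. Choosing the representatives by means of an enumeration of $G$ shows that $x\mapsto\nu_x$ is Borel.

Thus $g(x,\phi)=(gx,\phi)$ defines a free action of $G$ preserving $\int\nu_x\,dx$. The same formula defines an action of $\bF$ by elements of its full group. The map $(x,\phi)\mapsto\phi(x)$ is $\bF$-equivariant and sends $\int\nu_x\,dx$ to $\nu$.

Every $G$-ergodic component of this measure is $\bF$-invariant. The images of the components are therefore $\bF$-invariant probability measures on $Y$ with barycenter $\nu$. As $\nu$ is ergodic, almost every component has image $\nu$. Any such component gives an action in $\mathscr C$.
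\end{proof}

\section{Abelian subalgebras of tensor products}\label{S:tensor}

The following theorem is the common source of all our main results.

\begin{theorem}\label{T:tensor}
Let $\cN_1,\cN_2$ be tracial von Neumann algebras, let $\cN=\cN_1\ovt\cN_2$, and let $p\in\cN$ be a non-zero projection. Let $\theta:L^\infty(Y)\to p\cN p$ be a normal unital $\ast$-homomorphism. Assume that:
\begin{enumerate}
\item[(a)] for every $s\in S^1\cup S^2$ there is a unitary $u_s\in p\cN p$ such that $u_s\theta(a)u_s^*=\theta(a\circ s^{-1})$ for all $a\in L^\infty(Y)$;
\item[(b)] there is $D>0$ such that $E_{\cN_i}(\theta(a))\leq D\int a\,d\nu$ for $i=1,2$ and all $a\geq0$.
\end{enumerate}
Then $\theta(L^\infty(Y))\nprec\cB_1\ovt\cB_2$ for all abelian von Neumann subalgebras $\cB_i\subset\cN_i$.
\end{theorem}

\begin{proof}
Suppose, on the contrary, that $\theta(L^\infty(Y))\prec\cB:=\cB_1\ovt\cB_2$. We will construct a predictor for $c_L$ for all large $L\in\mathscr L$. We may assume that $u_{s^{-1}}=u_s^*$. Fix $\varepsilon=1/144$.

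Apply Lemma \ref{L:intertwiner}. It gives a non-zero projection $z$ commuting with all $u_s$, together with a homomorphism $\psi$ and a row $v$ such that $\tau(z-vv^*)\leq\varepsilon\tau(vv^*)$. Replace $\cN_1$ by $\bM_d\otimes\cN_1$ and $\cB_1$ by the diagonal matrices over $\cB_1$, and place $\theta$, $u_s$ and $z$ in the upper left corner. This preserves (a) and (b). We may therefore assume that $\psi:L^\infty(Y)\to\cB$ is a normal $\ast$-homomorphism and that $v\in\cN$ is a partial isometry with
\[
\theta(a)v=v\psi(a),\qquad vv^*\leq z,\qquad\tau(z-vv^*)\leq\varepsilon\alpha,
\]
where $\alpha:=\tau(v^*v)>0$.

Write $\cB=L^\infty(\Omega,\lambda)$, with $(\Omega,\lambda)=(\Omega_1\times\Omega_2,\lambda_1\times\lambda_2)$. There are a Borel set $\Omega_0\subset\Omega$ and a Borel map $\pi:\Omega_0\to Y$ such that $\psi(a)=1_{\Omega_0}\cdot(a\circ\pi)$. Put $\varphi=E_\cB(v^*v)$ and $d\eta=\varphi\,d\lambda$. Then $\eta\leq\lambda$ and $\eta(\Omega)=\alpha$. Since $v=v\psi(1)$, the measure $\eta$ is concentrated on $\Omega_0$.

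\setcounter{claim}{0}
\begin{claim}
There are a constant $q\geq1$, a step function $\zeta':\Omega\to Z$, Borel sets $W_1\subset W_2\subset\Omega_0$, and positive linear maps $T_s,\tilde T_s:\cB\to\cB$ for $s\in S^1\cup S^2$, such that:
\begin{enumerate}
\item[(i)] $T_s1\leq1$, and $T_s$ maps $\cB_1\odot\cB_2$ to itself, multiplying rank by at most $q$;
\item[(ii)] $\tilde T_sf\leq T_sf$ for all $f\geq0$;
\item[(iii)] $\tilde T_s(\psi(a)f)=\psi(a\circ s)\,\tilde T_sf$ for all $a\in L^\infty(Y)$ and $f\in\cB$;
\item[(iv)] $\eta(W_1)\geq\alpha/2$, and $\zeta'=\zeta\circ\pi$ on $W_2$;
\item[(v)] for $i=1,2$ and every $s'\in S^i$,
\[
\frac1\kappa\sum_{s\in S^i\setminus\{s'\}}\tilde T_s(1_{W_i})\geq\frac1{16}\,1_{W_i}.
\]
\end{enumerate}
\end{claim}

\noindent{\it Proof of Claim 1.} Put $y_s=v^*u_sv$. These are contractions with $y_{s^{-1}}=y_s^*$ and $y_s\psi(a)=\psi(a\circ s^{-1})y_s$. Apply the last relation to the indicator functions of a countable algebra of Borel sets separating the points of $Y$. We find that $m_{y_s}$ is concentrated on
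\begin{equation}\label{E:graph}
\{(x,x')\in\Omega_0\times\Omega_0:\pi(x')=s\pi(x)\}.
\end{equation}
Both marginals of $m_{y_s}$ are at most $\eta$, since $y_s^*y_s$ and $y_sy_s^*$ are at most $v^*v$. As $u_svv^*u_s^*\leq z$, the total mass of $m_{y_s}$ is
\[
\tau(u_svv^*u_s^*\,vv^*)\geq\alpha-\tau(z-vv^*)\geq(1-\varepsilon)\alpha .
\]

By Kaplansky's density theorem, there are contractions $x_s\in\cN_1\odot\cN_2$ with $x_{s^{-1}}=x_s^*$ and $\|x_s-y_s\|_2\leq\varepsilon\alpha/(8\kappa)$. Let $n_s=m_{x_s}\wedge m_{y_s}$ be the infimum of the two measures. By \eqref{E:TV}, its total mass is at least $(1-2\varepsilon)\alpha$. Also, $n_{s^{-1}}$ is the flip of $n_s$.

The function $\varphi_0=\max_sE_\cB(x_s^*x_s)$ is a uniform limit of step functions. So there is a strictly positive step function $\varphi'$ with $\varphi_0\leq\varphi'\leq\varphi_0+\varepsilon\alpha/2$. Since $E_\cB(y_s^*y_s)\leq\varphi$ and there are $2\kappa$ generators,
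\[
\int(\varphi'-\varphi)_+\,d\lambda\leq\frac{\varepsilon\alpha}2+\sum_s\|x_s^*x_s-y_s^*y_s\|_1\leq\varepsilon\alpha .
\]
On the set $\{\varphi'>2\varphi\}$ we have $\varphi<(\varphi'-\varphi)_+$, so this set has $\eta$-measure at most $\varepsilon\alpha$. Choose also a step function $\zeta':\Omega\to Z$ which agrees with $\zeta\circ\pi$ outside a set of $\eta$-measure at most $\varepsilon\alpha$. Then
\[
V=\{x\in\Omega_0:\varphi'(x)\leq2\varphi(x)\text{ and }\zeta'(x)=\zeta(\pi(x))\}
\]
satisfies $\eta(\Omega\setminus V)\leq2\varepsilon\alpha$.

Define $T_s$ and $\tilde T_s$ by requiring that, for all Borel sets $E\subset\Omega$,
\begin{align*}
\int_E\varphi'\,T_sf\,d\lambda&=\int_{E\times\Omega}f(x')\,dm_{x_s}(x,x'),\\
\int_E\varphi'\,\tilde T_sf\,d\lambda&=\int_{E\times\Omega}f(x')\,dn_s(x,x').
\end{align*}
The first formula says that $T_sf=(\varphi')^{-1}E_\cB(x_s^*fx_s)$, which gives (i). Property (ii) holds because $n_s\leq m_{x_s}$. Property (iii) holds because $n_s$ is concentrated on the set \eqref{E:graph}.

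The measures $n^i=\kappa^{-1}\sum_{s\in S^i}n_s$ are flip invariant. Their marginals are at most $\eta$, and their total mass is at least $(1-2\varepsilon)\alpha$. Apply Lemma \ref{L:core} to $n^2$ and $V$ with $t=2\varepsilon$, and call the resulting set $W_2$. Then apply it to $n^1$ and $W_2$ with $t=12\varepsilon$, and call the resulting set $W_1$. We get $\eta(W_1)\geq(1-72\varepsilon)\alpha=\alpha/2$, so (iv) holds. Moreover,
\[
\frac1\kappa\sum_{s\in S^i}\tilde T_s(1_{W_i})\geq\frac{\varphi}{4\varphi'}\geq\frac18\qquad\text{a.e. on }W_i .
\]
By (i) and (ii), a single $s$ contributes at most $1/\kappa\leq1/16$ to the left side. This proves (v). \hfill$\square$

\smallskip
We stress that the objects in Claim 1 do not depend on $L$. Enlarging $q$, we assume that each function $1_{\{\zeta'=b\}}$, $b\in Z$, has rank at most $q$.

\begin{claim}
For every $L\in\mathscr L$ there are non-negative functions $f_{g,w,b}\in\cB_1\odot\cB_2$ of rank at most $q^{4L}$, indexed by $g\in S_L$, $w\in S_{2L}$ and $b\in Z^L$, such that $\sum_bf_{g,w,b}\leq1$ and
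\begin{equation}\label{E:predict}
\frac1{|S_L|\,|S_{2L}|}\sum_{g,w}f_{g,w,\,\sigma_{g,w}(\pi(x))}(x)\geq\delta_L\qquad\text{for a.e. }x\in W_1 .
\end{equation}
\end{claim}

\noindent{\it Proof of Claim 2.} Write $g=s_L\cdots s_1$ and $w=t_{2L}\cdots t_1$ in reduced form. We regard the $s_j$ as elements of $S^1$ and the $t_j$ as elements of $S^2$. Let $\chi_{b}$ denote multiplication by $1_{\{\zeta'=b\}}$, and let $P_i$ denote multiplication by $1_{W_i}$. For $b=(b_1,\dots,b_L)$ define
\begin{align*}
f_{g,w,b}&=T_{s_1}\cdots T_{s_L}\,T_{t_1}\cdots T_{t_L}\,(T_{t_{L+1}}\chi_{b_1})\cdots(T_{t_{2L}}\chi_{b_L})\,1,\\
f_{g,w}&=(\tilde T_{s_1}P_1)\cdots(\tilde T_{s_L}P_1)\,(\tilde T_{t_1}P_2)\cdots(\tilde T_{t_{2L}}P_2)\,1 .
\end{align*}
The rank bound and the inequality $\sum_bf_{g,w,b}\leq1$ follow from (i).

By (ii), $f_{g,w,b}$ can only decrease if we replace each $T_{s_j}$ by $\tilde T_{s_j}P_1$ and each $T_{t_j}$ by $\tilde T_{t_j}P_2$. By (iv), we may then replace each $\chi_{b_i}$ by multiplication by $\psi(1_{\{\zeta=b_i\}})$. Moving these multiplications to the left by means of (iii), we obtain
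\begin{equation}\label{E:lower}
f_{g,w,b}\geq\psi\big(1_{\{\sigma_{g,w}=b\}}\big)\,f_{g,w}.
\end{equation}

Now sum $f_{g,w}$ successively over $t_{2L},\dots,t_1,s_L,\dots,s_1$. Since the words are reduced, at most one letter is excluded at each stage. So (v), applied $3L$ times, and the inclusion $W_1\subset W_2$ give
\[
\kappa^{-3L}\sum_{g,w}f_{g,w}\geq16^{-3L}\,1_{W_1}=\delta_L1_{W_1}.
\]
As $|S_L|\,|S_{2L}|\leq\kappa^{3L}$, this and \eqref{E:lower} imply \eqref{E:predict}. \hfill$\square$

\smallskip
For $x\in\Omega_0$ with $\pi(x)=(y,k)$, put $h_L(x)=k_L\in H_L$. The next claim is the only place where assumption (b) is used.

\begin{claim}
For all large $L\in\mathscr L$ there is a Borel set $E_L\subset W_1$ with $\lambda(E_L)\geq\alpha/4$ such that the restriction of $h_L$ to $E_L$ satisfies condition (2) of Definition \ref{D:predictor}.
\end{claim}

\noindent{\it Proof of Claim 3.} For $\gamma\in H_L$, let $e_\gamma\in L^\infty(Y)$ be the indicator function of $\{k_L=\gamma\}$. Put
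\[
U_\gamma=\big\{x_1\in\Omega_1:\lambda_2(\{x_2:(x_1,x_2)\in\Omega_0,\ h_L(x_1,x_2)=\gamma\})>r_L^{-22}\big\}.
\]
Then $\sum_\gamma1_{U_\gamma}\leq r_L^{22}$. Let $B_L$ be the set of $x=(x_1,x_2)\in\Omega_0$ with $x_1\in U_{h_L(x)}$. The formula
\[
\Pi_L(\xi)=\sum_{\gamma\in H_L}\theta(e_\gamma)\,\xi\,(1_{U_\gamma}\otimes1)
\]
defines an orthogonal projection on $L^2(\cN)$. Since $\theta(e_\gamma)v=v\psi(e_\gamma)$, we have $\Pi_L(v)=v1_{B_L}$. Hence $\eta(B_L)=\|\Pi_L(v)\|_2^2$.

For contractions $\xi_i\in\cN_i$, assumption (b) gives
\[
\|\Pi_L(\xi_1\otimes\xi_2)\|_2^2\leq\sum_\gamma\tau\big(\theta(e_\gamma)(\xi_11_{U_\gamma}\xi_1^*\otimes1)\big)\leq\frac D{|H_L|}\sum_\gamma\lambda_1(U_\gamma)\leq\frac{Dr_L^{22}}{|H_L|}.
\]
The right side tends to $0$ by \eqref{E:size}. Therefore $\Pi_L\to0$ strongly, and $\eta(B_L)\to0$. The same holds for the set $B'_L$ defined by exchanging the roles of the two coordinates.

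Put $E_L=W_1\setminus(B_L\cup B'_L)$. For large $L$ we have $\lambda(E_L)\geq\eta(E_L)\geq\alpha/4$. The section of $E_L\cap h_L^{-1}(\gamma)$ over $x_1$ is empty if $x_1\in U_\gamma$, and has measure at most $r_L^{-22}$ otherwise. The sections in the other direction are treated in the same way. \hfill$\square$

\smallskip
We can now finish the proof. By \eqref{E:read} and \eqref{E:predict}, for almost every $x\in E_L$ there are $w\in S_{2L}$ and $a\in Z^L$, namely $a=a_w(\pi(x))$, such that
\[
\frac1{|S_L|}\sum_{g\in S_L}f_{g,w,\,a+c_L(gh_L(x))}(x)\geq\delta_L .
\]
There are at most $\kappa^{3L}$ pairs $(w,a)$. So one pair works on a Borel set $E\subset E_L$ with $\lambda(E)\geq\alpha\kappa^{-3L}/4$. For large $L$ we have $\alpha\kappa^{-3L}/4\geq1/r_L$ and $q^{4L}\leq r_L$. Then $E$, $h_L|_E$ and the functions $f_{g,b}:=f_{g,w,a+b}$ form a predictor for $c_L$. This contradicts the choice of $c_L$.
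\end{proof}

\begin{remark}
Commutativity of $\cB_1$ and $\cB_2$ is essential to this argument. It provides the points of $\Omega_1$ and $\Omega_2$ from which the grid in Proposition \ref{P:code} is formed, and it gives a value of $h_L$ at every grid point in $E$. We have no substitute for this when the two algebras are non-commutative. This is what separates Theorem \ref{A} from a full answer to the question in \cite{CDI22}.
\end{remark}

\section{Non-embedding results for actions in class $\mathscr C$}\label{S:actions}

If $G\ca X$ belongs to $\mathscr C$, then the quotient map gives a trace preserving inclusion $L^\infty(Y)\subset\cA=L^\infty(X)$. The action of $\bF$ on $L^\infty(Y)$ is implemented by unitaries of the II$_1$ factor $\cM=\cA\rtimes G$. Consequently, assumption (a) of Theorem \ref{T:tensor} holds for the restriction to $L^\infty(Y)$ of any non-zero normal $\ast$-homomorphism defined on $\cM$.

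\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is Proposition \ref{P:exist}. Let $\theta:\cM\to\bM_n\otimes\cL(\Gamma)$ be an embedding, and suppose that $\theta(\cA)\prec1\otimes\cL(\Sigma)$ with $\Sigma$ abelian. Let $\Delta:\cL(\Gamma)\to\cL(\Gamma)\ovt\cL(\Gamma)$ be the comultiplication $\Delta(u_g)=u_g\otimes u_g$. Put
\[
\cN_1=\bM_n\otimes\cL(\Gamma),\qquad\cN_2=\cL(\Gamma),\qquad\theta'=(\id\otimes\Delta)\circ\theta .
\]
Applying $\id\otimes\Delta$ to the relation in Theorem \ref{T:popa}(1) gives $\theta'(\cA)\prec(1\otimes\cL(\Sigma))\ovt\cL(\Sigma)$. The same then holds for $\theta'(L^\infty(Y))$.

For every positive $x\in\bM_n\otimes\cL(\Gamma)$ we have
\[
E_{\cN_1}((\id\otimes\Delta)(x))=(\id\otimes\tau)(x)\otimes1\leq n\tau(x),\qquad E_{\cN_2}((\id\otimes\Delta)(x))=\tau(x).
\]
Since $\cM$ is a factor, $\tau\circ\theta$ is a multiple of its trace. So $\theta'$ satisfies assumption (b), and we have a contradiction with Theorem \ref{T:tensor}.
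\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $U\to X$ is a $G$-equivariant measure preserving map. Every element of the full group of $G\ca X$ lifts to the full group of $G\ca U$, by pulling back the partition that defines it. We thus obtain a measure preserving map $\pi:U\to Y$ and, for each $s\in S^1\cup S^2$, an automorphism $\tilde s$ of $U$ with $\pi\circ\tilde s=s\circ\pi$ which preserves the $\Lambda$-orbits. Choose a Borel partition $U=\bigsqcup_{g\in\Lambda}U_{s,g}$ such that $\tilde s$ agrees with $g$ on $U_{s,g}$.

Write the affine action as $g\cdot x=t_g\alpha_g(x)$. Then $\alpha$ is an action of $\Lambda$ by automorphisms of $C$. Let $\cN_1$ and $\cN_2$ be the crossed products of $L^\infty(C)$ by the affine action and by $\alpha$, with canonical unitaries $v_g$ and $v'_g$. The multiplication map $m:C\times C\to C$ preserves the Haar measure and satisfies $m(g\cdot x_1,\alpha_g(x_2))=g\cdot m(x_1,x_2)$. Define
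\[
\theta(a)=\big(1_U\cdot(a\circ\pi)\big)\circ m,\qquad u_s=\sum_{g\in\Lambda}(v_g\otimes v'_g)\,(1_{U_{s,g}}\circ m).
\]
The sets $gU_{s,g}$ also partition $U$. Hence $u_s$ is a unitary in the corner of $\cN_1\ovt\cN_2$ determined by $\theta(1)$, and assumption (a) holds. By left and right invariance of the Haar measure, both $E_{\cN_1}(\theta(a))$ and $E_{\cN_2}(\theta(a))$ equal the Haar measure of $U$ times $\int a\,d\nu$. So (b) holds too. But $\theta(L^\infty(Y))\subset L^\infty(C)\ovt L^\infty(C)$, which contradicts Theorem \ref{T:tensor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $G$ is amenable, then by \cite{OW80} each of its free ergodic pmp actions is orbit equivalent to the algebraic action $G\ca(\mathbb Z/2\mathbb Z)^G$. Thus (1) implies (2). Clearly (2) implies (3). If $G$ is non-amenable, then (3) fails by Proposition \ref{P:exist} and Theorem \ref{B}.
\end{proof}

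\section{Non-embedding results for group measure space factors}\label{S:factors}

For twisted group algebras we use the triple comultiplication, as in \cite{Io10,DV24}. Claim 1 below is a variant of \cite[Proposition 7.2]{IPV10}.

\begin{proof}[Proof of Theorem \ref{D}]
Suppose that $\theta_0:\cM\to\bM_n\otimes\cL_\omega(\Gamma)$ and $j:\cL_\omega(\Gamma)\to\cQ:=\bM_k\otimes(\cB\rtimes\Lambda)$ are embeddings. Put $\omega_1=\omega_3=\omega$ and $\omega_2=\bar\omega$. Let $u^i_g$ be the canonical unitaries of $\cL_{\omega_i}(\Gamma)$, acting on $\ell^2\Gamma$ by $u^i_g\delta_h=\omega_i(g,h)\delta_{gh}$. We have $\cL_{\bar\omega}(\Gamma)\cong\cL_\omega(\Gamma)^{\rm op}$, and $\cQ^{\rm op}\cong\cQ$ because $\cB$ is abelian. So $j$ gives embeddings $j_i:\cL_{\omega_i}(\Gamma)\to\cQ$ for $i=1,2,3$.

Let $\Delta$ be the trace preserving embedding defined on $\cL_\omega(\Gamma)$ by $\Delta(u_g)=u^1_g\otimes u^2_g\otimes u^3_g$. Put
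\[
\tilde\cQ=\bM_n\otimes\cQ\ovt\cQ\ovt\cQ,\qquad\theta=\big(\id\otimes((j_1\otimes j_2\otimes j_3)\circ\Delta)\big)\circ\theta_0:\cM\to\tilde\cQ .
\]
The normal trace $\tau\circ j_i$ has a density affiliated with the center of $\cL_{\omega_i}(\Gamma)$. Precompose each $j_i$ with multiplication by a central projection on which this density is bounded. If these projections are close enough to $1$, then $\theta$ remains non-zero. The $j_i$ may no longer be injective, but now $\tau\circ j_i\leq D_0\tau$ for some $D_0$. Denote $p=\theta(1)$ and $\cA=L^\infty(X)$.

Split $\tilde\cQ=\cN_1\ovt\cN_2$, with $\cN_1=\bM_n\otimes\cQ$ and $\cN_2=\cQ\ovt\cQ$. Both $(\id\otimes\tau\otimes\tau)\circ\Delta$ and $(\tau\otimes\id\otimes\id)\circ\Delta$ are equal to $\tau(\cdot)1$. Hence, for positive $x\in\cM$,
\[
E_{\cN_1}(\theta(x))\leq nD_0^2\,\tau(\theta_0(x)),\qquad E_{\cN_2}(\theta(x))\leq D_0\,\tau(\theta_0(x)).
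\]
So $\theta|_{L^\infty(Y)}$ satisfies the assumptions of Theorem \ref{T:tensor}. To reach a contradiction, it suffices to prove that $\theta(\cA)\prec\cB\ovt\cB\ovt\cB$.

For $i=1,2,3$, let $\cQ_i\subset\tilde\cQ$ be obtained by replacing the $i$-th copy of $\cQ$ by $\bM_k\otimes\cB$. Let $\cR_i\subset\cQ_i$ be obtained by replacing it by $\mathbb C1$. Note that $\tilde\cQ=\cQ_i\rtimes\Lambda$.

\setcounter{claim}{0}
\begin{claim}
If $p'\in\theta(\cM)'\cap p\tilde\cQ p$ is a non-zero projection, then $\theta(\cM)p'$ is not amenable relative to $\cQ_i$.
\end{claim}

\noindent{\it Proof of Claim 1.} Assume the contrary. Since $\bM_k\otimes\cB$ is amenable, $\theta(\cM)p'$ is then amenable relative to $\cR_i$. So there is a $\theta(\cM)p'$-central positive functional $\Psi$ on $p'(\cR_i\ovt\mathbb B(L^2\cQ))p'$ which extends the trace. Here we have moved the $i$-th copy of $\cQ$ to the last position.

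Let $w_g=\bigotimes_{l\neq i}j_l(u^l_g)$, and let $W=\sum_gw_g\otimes1_{\{g\}}\in\cQ\ovt\cQ\ovt\ell^\infty(\Gamma)$. The $w_g$ multiply with cocycle $\omega\bar\omega_i$, and therefore
\[
W(1\otimes u_g)W^*=w_g\otimes u^i_g .
\]
As $j_i$ is normal, there is a partial isometry $V:L^2\cQ\to\ell^2\Gamma\otimes\ell^2\mathbb N$ with $V^*(x\otimes1)V=j_i(x)$ for all $x\in\cL_{\omega_i}(\Gamma)$. The map
\[
\mathbb B(\ell^2\Gamma)\ni T\longmapsto(1\otimes V^*)\big(W(1\otimes T)W^*\otimes1\big)(1\otimes V)
\]
is a normal completely positive contraction sending $u_g$ to $w_g\otimes j_i(u^i_g)$. Let $\Phi$ be its tensor product with the identity of $\bM_n$. Then $\Phi\circ\theta_0=\theta$, so $\theta_0(\cM)$ lies in the multiplicative domain of $\Phi$.

It follows that $T\mapsto\Psi(p'\Phi(T)p')$ is a $\theta_0(\cM)$-central positive functional on $\mathbb B(\theta_0(1)(\mathbb C^n\otimes\ell^2\Gamma))$ which restricts to a non-zero multiple of the trace of $\cM$. Hence $\cM$ is amenable \cite{Co76}, and so is $G$. But then \cite{OW80} makes $G\ca X$ orbit equivalent to an algebraic action, contrary to Theorem \ref{B}. \hfill$\square$

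\smallskip
Write $\tilde\cQ=\tilde\cB\rtimes\Lambda^3$, where $\tilde\cB$ is a matrix algebra over $\cB\ovt\cB\ovt\cB$. For $I\subset\Lambda$, let $P^i_I$ be the orthogonal projection of $L^2\tilde\cQ$ onto the vectors whose Fourier coefficients are supported on $\{(g_1,g_2,g_3):g_i\in I\}$.

\begin{claim}
For every $i$ and every $\varepsilon>0$ there is a finite set $I\subset\Lambda$ such that $\|a-P^i_I(a)\|_2\leq\varepsilon$ for all contractions $a\in\theta(\cA)$.
\end{claim}

\noindent{\it Proof of Claim 2.} Let $z$ be the projection given by Lemma \ref{L:intertwiner} for $\theta(\cA)$ and $\cQ_i$. Since $\cA$ is regular in $\cM$, the projection $z$ commutes with $\theta(\cM)$. Suppose that $p'=p-z$ is non-zero. Then $\theta(\cA)p'\nprec\cQ_i$, so Theorem \ref{T:PV} shows that $\theta(\cM)p'$ is amenable relative to $\cQ_i$. This contradicts Claim 1, and hence $z=p$.

By Lemma \ref{L:intertwiner}(2), we can now choose $v$ and $\psi$ such that $\|a-v\psi(a)v^*\|_2\leq\varepsilon/2$ for all contractions $a\in\theta(\cA)$. By Kaplansky's theorem, there is a contractive row $v'$, whose entries have finite Fourier support, such that $\|a-v'\psi(a)v'^*\|_2\leq\varepsilon$ for all such $a$. The entries of $\psi(a)$ lie in $\cQ_i$. So there is a finite set $I$, independent of $a$, with $v'\psi(a)v'^*$ in the range of $P^i_I$. \hfill$\square$

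\smallskip
Apply Claim 2 for $i=1,2,3$ with $\varepsilon=\|p\|_2/6$. We obtain a finite set $I\subset\Lambda$ such that $\|P^1_IP^2_IP^3_I(u)\|_2\geq\|p\|_2/2$ for every unitary $u\in\theta(\cA)$. Since $I^3$ is finite, Theorem \ref{T:popa}(2) gives $\theta(\cA)\prec\tilde\cB$. Therefore $\theta(\cA)\prec\cB\ovt\cB\ovt\cB$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
For (1), let $\Sigma\lhd\Gamma$ be abelian, with $\Lambda=\Gamma/\Sigma$ weakly amenable and bi-exact. By the Kaloujnine--Krasner theorem, $\Gamma$ embeds into the unrestricted wreath product $\Sigma^\Lambda\rtimes\Lambda$. Being countable, it lies in $\Sigma'\rtimes\Lambda$ for some countable $\Lambda$-invariant subgroup $\Sigma'<\Sigma^\Lambda$. Thus $\cL(\Gamma)\subset\cL(\Sigma')\rtimes\Lambda$, and Theorem \ref{D} applies.

For (2), apply Theorem \ref{D} with $\cB=L^\infty(X)$ and $\Lambda=G$. A non-zero bifinite bimodule between two II$_1$ factors embeds each of them into an amplification of the other, which gives the last assertion.
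\end{proof}

\begin{thebibliography}{AGMR24}

\bibitem[AFR85]{AFR85} N. Alon, P. Frankl, V. R\"odl, \emph{Geometrical realization of set systems and probabilistic communication complexity}, Proc. 26th IEEE Symposium on Foundations of Computer Science (1985), 277--280.

\bibitem[AGMR24]{AGMR24} O. Alrabiah, J. Goodman, J. Mosheiff, J. Ribeiro, \emph{Low-degree polynomials are good extractors}, arXiv:2405.10297.

\bibitem[Bo12]{Bo12} R. Boutonnet, \emph{W$^*$-superrigidity of mixing Gaussian actions of rigid groups}, Adv. Math. {\bf 244} (2013), 69--90.

\bibitem[CDI22]{CDI22} I. Chifan, D. Drimbe, A. Ioana, \emph{Embedding universality for II$_1$ factors with property (T)}, arXiv:2205.07442.

\bibitem[Co75]{Co75} A. Connes, \emph{Sur la classification des facteurs de type II}, C. R. Acad. Sci. Paris S\'er. A {\bf 281} (1975), 13--15.

\bibitem[Co76]{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. {\bf 104} (1976), 73--115.

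\bibitem[DV24]{DV24} M. Donvil, S. Vaes, \emph{W$^*$-superrigidity for cocycle twisted group von Neumann algebras}, Invent. Math. {\bf 240} (2025), 193--260.

\bibitem[Ep07]{Ep07} I. Epstein, \emph{Orbit inequivalent actions of non-amenable groups}, arXiv:0707.4215.

\bibitem[FIT26]{FIT26} A. Fern\'andez Quero, A. Ioana, H. Tan, \emph{A class of II$_1$ factors without non-trivial crossed product decompositions}, arXiv:2606.31929.

\bibitem[GL07]{GL07} D. Gaboriau, R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. {\bf 177} (2009), 533--540.

\bibitem[Io10]{Io10} A. Ioana, \emph{W$^*$-superrigidity for Bernoulli actions of property (T) groups}, J. Amer. Math. Soc. {\bf 24} (2011), 1175--1226.

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa, S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. {\bf 178} (2013), 231--286.

\bibitem[Ma26]{Ma26} M. Ma, \emph{Embeddings of ultraproducts into group von Neumann algebras}, arXiv:2611.04926.

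\bibitem[Mr16]{Mr16} R. Mrazovi\'c, \emph{Extractors in Paley graphs: a random model}, European J. Combin. {\bf 54} (2016), 154--162.

\bibitem[OW80]{OW80} D. Ornstein, B. Weiss, \emph{Ergodic theory of amenable group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. {\bf 2} (1980), 161--164.

\bibitem[Oz02]{Oz02} N. Ozawa, \emph{There is no separable universal II$_1$-factor}, Proc. Amer. Math. Soc. {\bf 132} (2004), 487--490.

\bibitem[OP07]{OP07} N. Ozawa, S. Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. {\bf 172} (2010), 713--749.

\bibitem[Po03]{Po03} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups. I}, Invent. Math. {\bf 165} (2006), 369--408.

\bibitem[PV09]{PV09} S. Popa, S. Vaes, \emph{Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity}, Invent. Math. {\bf 182} (2010), 371--417.

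\bibitem[PV12]{PV12} S. Popa, S. Vaes, \emph{Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups}, J. Reine Angew. Math. {\bf 694} (2014), 215--239.

\end{thebibliography}

\end{document}
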